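# Inhomogeneous tachyon decay at large amplitude: light-cone collapse, finite-time kinks and relaxation to a BPS D-brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the light-cone structure on an unstable D-brane in flat space during the formation of a planar kink. We use the full Dirac–Born–Infeld equation with odd kink data of any amplitude. Written in the reparametrization-invariant form of the action, the solution is smooth for all time. We prove that (i) the open string light-cones collapse everywhere outside a core, and that (ii) the core converges to Sen's singular kink, carries exactly the BPS tension ∫V dT, and has light-cones that close only in the transverse direction. We also prove that (iii) for every monotone kink released from rest the slope diverges at a finite time, and no singularity lies in the kink's causal past before then. For wide kinks the divergence is a simple pole, and the tilt of the light-cones towards the kink grows into a trapped region. The eikonal behaviour assumed in earlier work is derived.

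## I. Introduction

The decay of an unstable D-brane is one of the few time-dependent processes in string theory that can be followed in detail. A homogeneous tachyon rolls to pressureless matter [1], and a Dirac–Born–Infeld (DBI) action reproduces this behaviour [2]. The same action has a static kink of zero width and tension ∫V dT, which is identified with a BPS D-brane [3]. It is natural to ask whether a smooth tachyon field actually evolves into this object, and what happens to open strings on the way.

Mukohyama [4] approached the second question through the open string light-cones. He argued that (i) they collapse away from a kink, (ii) on the kink they narrow only transversely, and (iii) near the kink they tilt towards it. The field equation was not solved there. The collapse rests on the assumption 1+(∂T)²→0, which Felder, Kofman and Starobinsky [5] had conjectured from numerical work. The tilt rests on an assumed sign of TṪ. The collapse was later interpreted as a Carrollian limit [6].

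Subsequent studies indicated that a smooth single-valued field does not survive to late times. Caustics appear in the eikonal approximation and in simulations [5,7,8]. Cline and Firouzjahi [9] and Hindmarsh and Li [8] found that the slope of the kink diverges in finite time, using numerics and truncated Taylor expansions. A finite-time singularity also occurs in the boundary state description [10].

Less is known beyond the singularity. Hindmarsh and Li [11] continued a periodic array through it in a moduli space approximation. Erkal, Kutasov and Lunin [12], following [13], treated T as an extra coordinate, so that the BPS brane becomes a smooth surface, and studied its perturbations analytically and numerically. To our knowledge, neither the finite-time divergence nor the convergence of smooth data to the BPS kink has been proved.

In this paper we prove both, with no smallness assumption, and obtain the light-cone structure as a consequence. We take the geometric form of the action from [12,13]. Our variables adapt the left- and right-moving unit vectors of Nambu–Goto strings [14]. Virial identities are a standard tool for kink stability [15]. What allows us to treat large data is a pair of sign properties, which show that the outgoing rolling motion near the kink is eventually exhausted.

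In Sec. II we rewrite the field equation and prove global existence. Sec. III establishes (i) and (ii), and Sec. IV establishes (iii). Sec. V discusses the stress tensor and arrays of kinks, and Sec. VI is a summary.

## II. Tachyon action and open string rays

Consider an unstable D(p+1)-brane in flat space with T=T(t,y):

$$I=-\int d^{p+2}x\,V(T)\sqrt P,\qquad P=1-\dot T^2+T'^2 .$$

Dots and primes are derivatives in the coordinates (t,y). With $f=-V_{,T}/V$, the field equation is

$$(1+T'^2)\ddot T-2\dot TT'\dot T'-(1-\dot T^2)T''=fP. \tag{1}$$

We assume that V is smooth, even and positive, with V(0)=1. We also assume that f is nondecreasing and concave for T≥0, with $f_{,T}(0)>0$. Both $V=1/\cosh\beta T$ and $V=e^{-\beta^2T^2/2}$ qualify. For T>0 it follows that

$$0\le f_{,T}\le f/T\le f_{,T}(0).$$

In particular V decays at least exponentially, and $\int_1^\infty dT/f=\infty$. We write

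$$f_1=f(1),\qquad s(T)=\int_0^TV\,dT,\qquad \sigma_*=s(\infty).$$

The BPS tension is $2\sigma_*$.

### A. The light-cone angles

Where P>0, define angles in (−π/2,π/2) by $T'=\tan\theta$ and $\dot T=\sin\psi/\cos\theta$. Put $a=\psi+\theta$ and $b=\psi-\theta$, and abbreviate

$$\begin{aligned}
w&=\tfrac12(\cos a+\cos b)=\cos\psi\cos\theta, & \omega&=\tfrac12(\cos a-\cos b)=-\sin\psi\sin\theta,\\
h&=\tfrac12(\sin a-\sin b)=\cos\psi\sin\theta, & v&=\tfrac12(\sin a+\sin b)=\sin\psi\cos\theta .
\end{aligned}$$

The open string metric $G_{MN}=\eta_{MN}+\partial_MT\partial_NT$ is

$$G=-\tilde N^2dt^2+\frac{(dy-\omega\,dt)^2}{\cos^2\theta}+\sum_{i=1}^p(dx^i)^2,\qquad \tilde N=|\cos\psi| .$$

Thus Ñ is the opening of the light-cone along the kink. In the y direction the cone has half-width |w|≤Ñ and tilt ω. Its two edges have velocities $\lambda_+=\cos a$ and $\lambda_-=-\cos b$. Also $P=\tilde N^2/\cos^2\theta$.

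The operators $D_\pm=\partial_t|_y+\lambda_\pm\partial_y$ give $D_+T=\sin a$ and $D_-T=\sin b$. Applying $D_-$ to the first relation and using (1), we find

$$\cos a\,D_-a=f\cos^2\psi-\tan\theta\,\sin a\,D_-a .$$

Hence $D_-a=fw$. In the same way $D_+b=fw$.

The energy density is V/w and the energy flux is ωV/w. We may therefore define an energy coordinate by $d\sigma=(V/w)(dy-\omega\,dt)$. From now on $\partial_t$ is taken at fixed σ. Then $D_\pm=\partial_t\pm V\partial_\sigma$, and

$$D_-a=D_+b=fw,\qquad \partial_tT=v, \tag{2}$$

$$V\partial_\sigma T=h,\qquad \partial_ty=\omega,\qquad V\partial_\sigma y=w . \tag{3}$$

### B. Global existence

Equations (2) and (3) make sense for arbitrary real a and b. Equations (2) imply

$$\partial_t(V\partial_\sigma T-h)=-fv\,(V\partial_\sigma T-h),\qquad \partial_t(w/V)=\partial_\sigma\omega ,$$

so the relations (3) are propagated. They further imply

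$$\partial_t^2y=\partial_\sigma(V^2\partial_\sigma y),\qquad \partial_t^2T=\partial_\sigma(V^2\partial_\sigma T)+f\tilde N^2 . \tag{4}$$

These are the Euler–Lagrange equations of the reparametrization-invariant DBI action for a surface in (t,y,T) space. Wherever w>0 we recover a solution of (1). Where w vanishes the surface becomes vertical or has a cusp, and afterwards T may be a multivalued function of y.

We have $\partial_\sigma V=-fh$ and $[D_-,D_+]=-fv(D_+-D_-)$. It follows that $\kappa=D_+a$ obeys the linear equation

$$D_-\kappa=-f\left(\sin a+\tfrac12\sin b\right)\kappa+\left(f_{,T}+\tfrac12f^2\right)w\sin a . \tag{5}$$

The quantity $D_-b$ obeys the same equation with a↔b and $D_-\to D_+$.

Since |v|≤1 and V≤1, the field T is bounded in every bounded backward cone. So are the coefficients of (5), and hence so are the first derivatives of (T,a,b). A smooth solution of a symmetric hyperbolic system continues as long as its C¹ norm stays bounded [16]. Therefore **all smooth data give a unique smooth solution of (2), (3) for all t≥0.**

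## III. Inhomogeneous tachyon decay

We call smooth data at t=0 *kink data* if T and Ṫ are odd in y, P>0, and

$$T>0\ \ (y>0),\qquad \dot T+T'>0\ \ (y\ge0),\qquad (T,T',\dot T)\to(T_\infty,0,0)\ \ (y\to\infty),$$

with $0<T_\infty<\infty$. An example is $T=T_\infty\tanh ky$, Ṫ=0, with any positive amplitude and width.

We set σ=0 at y=0. By symmetry $b(t,\sigma)=-a(t,-\sigma)$, and T=y=0 at σ=0. It suffices to consider σ≥0. There we call the integral curves of $D_+$ *outgoing rays* and those of $D_-$ *incoming rays*.

**Theorem 1.** *For all kink data the following hold as t→∞.*

*(i) Outside the core $|\sigma|<\sigma_*$ the light-cones collapse in all directions. For every finite Σ, |T|→∞ uniformly on $\sigma_*\le|\sigma|\le\Sigma$, and*

$$\int_t^{t+1}dt'\int_{\sigma_*\le|\sigma|\le\Sigma}\tilde N^2\,d\sigma\to0 .$$

*There is a finite $\sigma_2$ such that Ñ and P decay exponentially for $|\sigma|>\sigma_2$, locally uniformly in σ.*

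*(ii) The core converges to the BPS kink: s(T)→σ and y→0, locally uniformly on $|\sigma|<\sigma_*$. In $L^2(-\sigma_*,\sigma_*)$ we have Ñ→1, w→0 and ω→0.*

In other words, the open string lapse tends to the indicator function of an interval whose energy is the BPS tension, whatever the initial profile. The rest of this section is the proof.

### A. Rolling regions

The first lemma proves the conjecture of [5] for planar data of any size with timelike gradient. It holds through caustics and needs no reflection symmetry.

**Lemma 1.** *Suppose that T>0 and $\delta\le a,b\le\pi-\delta$ on a compact interval at time $t_1$, where δ>0. (Such a δ exists if P>0 and Ṫ>|T′|.) Put ν=sin δ. In the domain of dependence of the interval, the same bounds hold, each ray moves by at most $\sigma_*/\nu$ in σ, and*

$$\tilde N\le Ce^{-kt},\qquad P\le Ce^{-2kt},\qquad k=f_1\nu/4 .$$

*Proof.* Consider the maximum of |a−π/2| and |b−π/2| on a time slice. If a attains it, then |cos b|≤|cos a|, so $D_-a$ does not point away from π/2. The same holds for b. Hence the bounds persist while T>0. They give v≥ν, so $T\ge\nu(t-t_1)$ stays positive. Since rays have speed V, they move by at most $\sigma_*/\nu$.

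Put $q_+=V\partial_\sigma a$, $q_-=V\partial_\sigma b$ and φ=ψ−π/2. Then |φ|<π/2 and cos θ≥ν. Differentiating (2) gives

$$\begin{aligned}
D_-q_+&=-f(\sin a+\tfrac12\sin b)\,q_+-\tfrac12f\sin b\;q_-+f_{,T}\,wh,\\
D_+q_-&=-f(\sin b+\tfrac12\sin a)\,q_--\tfrac12f\sin a\;q_++f_{,T}\,wh,\\
\partial_t\varphi&=-f\cos\theta\sin\varphi+\tfrac12(q_+-q_-).
\end{aligned}$$

Let M(t) be the maximum of $|q_\pm|$ and k|φ| on the slice. Take t so late that T≥max(1, 2/(kν)).

If $|q_\pm|=M$ at some point, its derivative along the corresponding ray is at most $-f\nu M+fM/(kT)\le-kM$. If k|φ|=M, its time derivative is at most $-(2/\pi)f_1\nu M+kM\le-kM$. Thus $M\le Ce^{-kt}$. Finally Ñ≤|φ| and $P\le\tilde N^2/\nu^2$. ∎

The lemma applies far from the kink. For a short time $t_1$ and all large σ we have $T\ge T_\infty/2$ and |a|,|b|≤π/3, so that w≥1/2. During this time a and b increase along their rays by at least $t_1f(T_\infty/2)/2$, starting from values that tend to zero as σ→∞.

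The hypothesis therefore holds with a single δ on a half-line $\sigma\ge\sigma_1$. This proves the last claim of (i), with $\sigma_2=\sigma_1+\sigma_*/\nu$. Since rays of one family do not cross, it also shows:

- every outgoing ray is bounded in σ;
- incoming rays that start far enough out never reach a given bounded interval.

### B. Two sign properties

The first property is

$$0<a<\pi\quad\text{and}\quad T\ge0\qquad(\sigma\ge0,\ t\ge0). \tag{6}$$

It holds initially, because $\dot T+T'=(\sin\psi+\sin\theta)/\cos\theta>0$. As long as it holds, $D_+T=\sin a>0$, so T>0 for σ>0. Then f≥0, and

$$\tfrac12f(\cos a-1)\le D_-a\le\tfrac12f(\cos a+1).$$

This prevents a from reaching 0 or π in finite time, which proves (6).

Along an outgoing ray T increases, and ∫V dt is finite because the ray is bounded. Hence T→∞ on every outgoing ray. By Dini's theorem this is uniform on compact families of rays.

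The second property follows from (2):

$$\partial_t\sin b+\partial_\sigma(V\sin b)=f\tilde N^2\ge0 . \tag{7}$$

Let $\Gamma_u(t)$ be the outgoing ray that leaves σ=0 at time u. Put $m=-\partial_u\Gamma_u>0$ and n=max(sin b,0). Since $D_+m=m\,\partial_\sigma V$, Eq. (7) says that m sin b is nondecreasing along each ray. By monotone convergence,

$$\int_0^{\Gamma_u(t)}n\,d\sigma=\int_u^tmn\,du'\ \nearrow\ \ell(u)=\int_u^\infty\Big(\lim_{t\to\infty}mn\Big)du' .$$

Now $\ell(0)\le\sup\Gamma_0<\infty$. Therefore **ℓ(u)→0 as u→∞.**

Fix $\Sigma>\sup\Gamma_0$. Integrals over σ without stated limits will run over [0,Σ]. Let $\sigma_R(t)$ be the largest σ≤Σ at which T≤R. For any R and u we have $\sigma_R(t)<\Gamma_u(t)$ at late times. Hence

$$\int_0^{\sigma_R(t)}n\,d\sigma\to0\qquad\text{for every }R. \tag{8}$$

Since $\partial_\sigma s(T)=h\ge-n$, the profile is asymptotically monotone. Precisely, if R′<R, then T≤R on $[0,\sigma_{R'}(t)]$ at late times. By (3) it follows that, at late times,

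$$|y|\le W_R(t)\equiv\int_{T\le R}|w|\,\frac{d\sigma}V\le\frac{\Sigma}{V(R)}\qquad\text{wherever }T\le R' . \tag{9}$$

Also, for any continuous g(T) that vanishes at large T, at late times

$$\int g\,h\,\frac{d\sigma}V=\int_0^\infty g\,dT . \tag{10}$$

### C. Virial identities

Define

$$U=\cos^2\theta,\qquad H=-\sin a\sin b,\qquad \Lambda=\lambda_+\lambda_-=-\cos a\cos b .$$

Elementary trigonometry and (6) give

$$\begin{gathered}
\tilde N^2=w^2+h^2,\qquad U=w^2+v^2,\qquad H+\Lambda+2U=1,\\
|h|,\ |v|,\ \tfrac12|\sin2\theta|\ \le\ h+n,\qquad -n\le H\le h+n .
\end{gathered} \tag{11}$$

For any functions F(a), K(b) and Φ, Eq. (2) implies

$$\partial_t\frac{\Phi(F+K)}V=\partial_\sigma[\Phi(F-K)]+\frac{FD_-\Phi+KD_+\Phi+f\Phi\,[w(F_{,a}+K_{,b})+v(F+K)]}V .$$

We use three choices. In each, χ(T) is smooth and vanishes for large T, and t is so late that there is no boundary term at σ=Σ.

For F=sin a, K=sin b and Φ=χ,

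$$\frac d{dt}\int\chi v\,\frac{d\sigma}V=\int(f\chi U-\chi_{,T}H)\frac{d\sigma}V-\chi(0)\sin a(t,0). \tag{12}$$

For F=sin a cos a, K=sin b cos b, and Φ(y,T) compactly supported in T>0,

$$\frac d{dt}\int\Phi\,\frac{F+K}2\,\frac{d\sigma}V=\int\left[\Phi_{,y}\,h\Lambda+w\left(f\Phi\tilde N^2\cos2\theta-\Phi_{,T}H\right)\right]\frac{d\sigma}V . \tag{13}$$

For F=cos²a, K=0 and Φ=σχ,

$$\left|\frac d{dt}\int\sigma\chi\cos^2a\,\frac{d\sigma}V+\int\chi\cos^2a\,d\sigma\right|\le\Sigma\int\left(|\chi_{,T}|\cos^2a+2f|\chi|\sqrt U\right)\frac{d\sigma}V . \tag{14}$$

A fourth identity follows from the first equation in (4):

$$\frac d{dt}\int\chi\,y\,\omega\,d\sigma=\int\left(\chi\Lambda-\tfrac12\chi_{,T}\,y\sin2\theta\right)d\sigma . \tag{15}$$

### D. Relaxation in the time average

Let $\chi_R(T)=\chi_0(T-R)$, where $\chi_0$ is smooth and decreases from 1 to 0 on [0,1]. The energy in excess of the BPS value below height R is

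$$\mathcal E_R(t)=\int\chi_R\,(1-h)\,d\sigma\ge0 .$$

**Lemma 2.** *For every R,*

$$\lim_{\tau\to\infty}\ \limsup_{t\to\infty}\ \frac1\tau\int_t^{t+\tau}\mathcal E_R\,dt'=0 .$$

*Proof.* Take any windows $[t_j,t_j+\tau_j]$ with $t_j,\tau_j\to\infty$. Push the measure $dt\,d\sigma/(\tau_jV)$ forward to the variables (y, T, a, b mod 2π). On T≤R the mass is at most Σ/V(R), and y is bounded by (9). A subsequence therefore converges to a measure μ against all continuous functions with bounded support in T.

It suffices to show that h=1 μ-almost everywhere. The time derivatives in (12)–(15) act on bounded quantities, so they drop out of the averages.

*Step 1: a monotone function of T.* By (8), n=0 on the support of μ, so 0≤H≤h there. By (10), the T-marginal of hμ is dT. Hence the T-marginal of Hμ is $\mathcal H(T)\,dT$ with $0\le\mathcal H\le1$.

Equation (12) says that on T>0 the measure $-d\mathcal H$ is the T-marginal of fUμ. Thus $\mathcal H$ is nonincreasing, and

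$$\int fU\,d\mu\le1 . \tag{16}$$

*Step 2: the transverse displacement.* Put

$$r=\int_1^R\frac{dT}f,\qquad W=\int_{T\le R}|w|\,d\mu .$$

Since $w^2=U\tilde N^2\le U(U+h)$, we have $|w|\le U+\sqrt{Uh}$. For $R_0\ge1$ put $\eta=\int_{T\ge R_0}fU\,d\mu$. The Cauchy–Schwarz inequality gives

$$W\le\mu(T\le R_0)+\eta/f_1+\sqrt{\eta\,r}.$$

By (16), η is arbitrarily small for large $R_0$. Also r→∞ as R→∞. Therefore $W=o(\sqrt r)$.

Moreover, for continuous g≥0 supported in T≤R−1, Eqs. (8)–(10) give

$$\int g\,|y|\,h\,d\mu\le W\int g\,dT . \tag{17}$$

*Step 3: $\mathcal H=1$.* Choose 0≤χ≤1 supported in [1,R−1], equal to 1 on [2,R−2], with $|\chi_{,T}|\le2$. In (13) take

$$\Phi=\frac\chi f\,L\tanh\frac yL,\qquad L=\sqrt r .$$

Both |fΦ| and $|\Phi_{,T}|$ are at most CL, so $\left|\int\Phi_{,y}h\Lambda\,d\mu\right|\le CLW$. Since $\tanh^2(y/L)\le|y|/L$, Eq. (17) shows that replacing $\Phi_{,y}$ by χ/f changes this integral by at most Wr/L. Hence

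$$\int\frac\chi f\,h\Lambda\,d\mu=o(r).$$

On the support of μ,

$$h-H=\tfrac12\big[\sin a\,(1-|\sin b|)+|\sin b|\,(1-\sin a)\big]\le h(\cos^2a+\cos^2b)=h(2\Lambda+4w^2).$$

By (16), $\int(\chi/f)\,hw^2d\mu\le f_1^{-2}$. Therefore

$$\int\chi\,(1-\mathcal H)\,\frac{dT}f=o(r).$$

But $1-\mathcal H$ is nonnegative and nondecreasing, and $\int\chi\,dT/f=r-O(1)$. This forces $\mathcal H\equiv1$.

*Step 4: identification of μ.* All statements in this step hold μ-almost everywhere. Steps 1 and 3 give U=0 and H=h on T>0. There sin 2θ=0 and Λ=1−H≥0. Equation (15), with χ supported in T>0, then gives Λ=0. So h=1 and cos a=0 on T>0.

It remains to exclude mass at T=0. Use (14) with $\chi=\chi_1$. Its right side averages to zero, because f and $\chi_{,T}$ vanish at T=0, while U and cos a vanish on T>0. So cos a=0 at T=0 as well.

However, the marginal of hμ has no atom. Thus h=0 at T=0, and with n=0 this gives sin a=0 there. The two conclusions are compatible only if μ(T=0)=0. ∎

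### E. Convergence at all times

We now show that $\mathcal E_R(t)\to0$. The difficulty is that energy might return from large T at rare times.

Take $1\le R_0<R$ and τ=R². Let ⟨·⟩ denote the mean over [t,t+τ]. Constants C are independent of $R_0$ and R, and o(1) refers to t→∞ with $R_0$ and R fixed.

Use (12) with $\chi_{R+2}$. By (8), (10) and (11), the differentiated quantity is at most R+3+o(1) in absolute value. Also $\chi_{,T}H\le|\chi_{,T}|\,n$. Hence at late times

$$\Big\langle\int_{T\le R+2}fU\,\frac{d\sigma}V\Big\rangle\le C. \tag{18}$$

Next, $|w|\le\frac12(U+\tilde N^2)\le U+h+n$. The region T≤1 contributes at most Σ/V(1) to $W_{R'}$. Therefore

$$\langle W_{R'}\rangle\le CR'\qquad(1\le R'\le R+2). \tag{19}$$

Put $\zeta=\chi_R-\chi_{R_0}\ge0$. By (11), 1−h≤Λ+2U+n, so

$$\mathcal E_R-\mathcal E_{R_0}\le\int\zeta\,(\Lambda+2U)\,d\sigma+o(1).$$

Average this over the window with the weight $(2/\tau)\sin^2[\pi(t'-t)/\tau]$. By (18), the U term is at most $CV(R_0)$.

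For the Λ term use (15) with χ=ζ. After an integration by parts in time, (9) and (19) bound the derivative term by CR/τ. For the remaining term we use

$$\int|\partial_T\chi_{R'}|\,(h+n)\,d\sigma\le V(R')+o(1), \tag{20}$$

which follows from (8) and (10). With (9), (11) and (19), it bounds that term by $C[R_0V(R_0)+RV(R)]+o(1)$.

By (10), $d\mathcal E_R/dt=\int v\,\partial_T\chi_R\,d\sigma$. So (20) also shows that $\mathcal E_R$ varies by at most τV(R)+o(1) across the window. Altogether, for any $R_1\le R_0$,

$$\mathcal E_{R_1}(t)\le\mathcal E_R(t)\le2\langle\mathcal E_{R_0}\rangle+C\left[R_0V(R_0)+R^{-1}+R^2V(R)\right]+o(1).$$

Let t→∞, then R→∞ using Lemma 2, and finally $R_0\to\infty$. We obtain $\mathcal E_{R_1}(t)\to0$ for every $R_1$.

*Proof of (ii).* We have

$$\sigma-s(T)=\int_0^\sigma(1-h)\,d\sigma'\ge0 .$$

On a compact subinterval of $[0,\sigma_*)$ this inequality bounds T. Then $\mathcal E_R\to0$ gives h→1 in L¹ and s(T)→σ uniformly.

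The quantities $1-\tilde N^2$, w² and ω² are all at most 1−h², so they tend to zero in L¹. They are bounded, so this extends to the whole core. Finally $y=\int_0^\sigma w\,d\sigma'/V\to0$ on compact subintervals.

*Proof of (i).* If T≤R at some σ≤Σ at a late time, then T≤R+1 on [0,σ]. Hence $\sigma\le s(R)+\mathcal E_{R+1}<\sigma_*$. This shows that T→∞ uniformly on $[\sigma_*,\Sigma]$.

Let Γ be the outgoing ray from (0,Σ), and put

$$Q(t)=\int_{\sigma_*}^{\Gamma(t)}\sin b\,d\sigma .$$

Split this integral at $\Gamma_u(t)$. By (7) the outer part is nondecreasing. It is bounded, so it converges.

If $\Gamma_u\ge\sigma_*$, the inequality |sin b|≤2(h+n) bounds the inner part by 2ℓ(u)+o(1), because $s(T)\to\sigma_*$ at both ends. If $\Gamma_u<\sigma_*$, the inner interval has length at most $\sigma_*-s(T(t,\Gamma_u))$, which tends to zero. Since u is arbitrary, Q converges.

On the other hand, (7) gives

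$$\frac{dQ}{dt}=\int_{\sigma_*}^{\Gamma}f\tilde N^2d\sigma+(V\sin b)\big|_{\sigma_*} .$$

The last term tends to zero, and $f\ge f_1$ on $[\sigma_*,\Sigma]$ at late times. Integrating over [t,t+1] proves (i). This completes the proof of Theorem 1.

## IV. Kink formation in finite time

We turn to kink data released from rest, Ṫ=0, as in the example of [4]. Initially T′>0 and a=−b=θ. On the kink, T′(t,0)=tan a(t,0).

Let $t_*\le\infty$ be the first time at which a(t,0)=π/2. Let Ω be the set of points from which a ray reaches σ=0 before $t_*$. It is the open string causal past of the regular part of the kink.

**Theorem 2.** *(iii) For all kink data released from rest, $t_*$ is finite. In Ω the tachyon is a smooth single-valued solution of (1) with P>0, T′>0 and |Ṫ|<1. On the kink,*

$$T'(t,0)\ge\frac C{t_*-t},\qquad C>0 .$$

*Suppose in addition that initially*

$$2T''+f(T)(1+T'^2)\ge0\qquad(y\ge0). \tag{21}$$

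*Then $(t_*-t)\,T'(t,0)$ has a finite positive limit. In Ω, for t>0 and y≠0, we have TṪ>0 and the cones tilt towards the kink. Just before $t_*$ there are regular points on each side of the kink at which both edges of the cone point towards it.*

In particular, no smooth single-valued solution with P>0 exists beyond $t_*$. Condition (21) says that the kink is not too narrow. By concavity of f, it holds for $T_\infty\tanh ky$ whenever $4k^2\le f(T_\infty)/T_\infty$.

### A. Regularity in the past of the kink

We introduce a comparison angle c on σ≥0 by

$$D_-c=\tfrac12f(\cos c+\cos b),\qquad c(0,\sigma)=0 .$$

Along each incoming ray a solves the same equation with a larger initial value. Also $D_-c\ge\frac12f(\cos c-1)$. Hence 0≤c<a.

Define

$$\Xi=D_+c-\tfrac12f(\cos c+\cos a).$$

It vanishes at t=0, where $\partial_\sigma c=0$ and cos a=cos b. Using (2) and the commutator of Sec. II B, we find

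$$D_-\Xi=-\tfrac12f(\sin a+\sin b+\sin c)\,\Xi+S,$$

$$S=\sin\theta\left[f_{,T}(\cos\theta+\cos c\cos\psi)+f^2\left(\cos\theta+\tfrac12\sin c\sin\psi\right)\right].$$

We claim that in Ω, for σ≥0,

$$-\pi/2<b<c<a<\pi/2 . \tag{22}$$

For $\tau<t_*$, let $\Delta_\tau$ be the triangle bounded by t=0, σ=0 and the incoming ray that arrives at time τ. Suppose that (22) holds on $\Delta_\tau$ with non-strict inequalities.

Then w≥0, so a increases along incoming rays and is at most its value on arrival at the kink. Thus a<π/2. Likewise b increases along outgoing rays from its starting value b=−a, so b>−π/2.

Furthermore θ≥0 and θ+|ψ|≤π/2, which gives cos θ≥|sin ψ|. Therefore S≥0 and Ξ≥0. It follows that

$$D_+(c-b)\ge\tfrac12f(\cos c-\cos b)\ge-\tfrac12f\sin a\,(c-b).$$

Since $D_+\ln V=-f\sin a$, this reads

$$D_+\frac{c-b}{\sqrt V}\ge0 . \tag{23}$$

Every outgoing ray starts with c−b=c+a>0, so b<c.

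All the inequalities are therefore strict on the compact set $\Delta_\tau$. They hold at τ=0, so by continuity in τ they hold throughout Ω. They give w>0, 0<θ<π/2 and |sin ψ|<cos θ, which is the asserted regularity.

### B. Finiteness of $t_*$

Suppose that $t_*=\infty$. By Sec. III A, some incoming rays never reach the kink. Reaching it is an open condition, so there is an innermost such ray γ. It lies in the closure of Ω.

On σ=0 we have f=0 and $\partial_tc=\Xi/2\ge0$. Also c(t,0)>0 for t>0, since c increases strictly along incoming rays in Ω where T>0. Thus c+a has a positive lower bound on the kink. It has one as well on the compact initial segment inside γ.

By (23), there is a constant k>0 such that $c-b\ge2k\sqrt V$ in Ω, and hence on γ. Since c≤π/2, this gives on γ

$$\cos b=(1+\sin b)\tan\left(\frac\pi4-\frac b2\right)\ge k\sqrt V\,(1+\sin b).$$

Along γ put $X=\tan(\pi/4-a/2)\in[0,1)$ and $J=\int_0^tf\,dt'$, and let $V_0$ be the initial value of V. Equation (2) gives

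$$D_-X=-\tfrac12fX-\tfrac14f(1+X^2)\cos b .$$

Because $D_-\ln V=-f\sin b\ge-f$, we have $Ve^J\ge V_0$. Therefore

$$D_-\big(Xe^{J/2}\big)\le-\tfrac14k\sqrt{V_0}\,f\,(1+\sin b)\le\tfrac14k\sqrt{V_0}\;D_-\ln V .$$

Integrating,

$$0\le1+\tfrac14k\sqrt{V_0}\,\ln(V/V_0).$$

So V has a positive lower bound on γ. But dσ/dt=−V there, and γ must then reach the kink in finite time. This contradiction proves $t_*<\infty$.

Since a(t,0) is smooth, $\pi/2-a(t,0)=O(t_*-t)$. This gives the lower bound on the slope.

### C. Tilt and trapping

At t=0,

$$\kappa=\cos\theta\left[f+\frac{2T''}{1+T'^2}\right],$$

which is nonnegative under (21). The source in (5) is nonnegative on the closure of Ω and positive at t=0. Hence κ>0 there for t>0.

Now $2D_+\psi=\kappa+fw$, and ψ vanishes on t=0 and on σ=0. So ψ>0 in Ω for t,σ>0. This gives Ṫ>0 and ω<0, which is the tilt towards the kink.

Let $\kappa_*=\kappa(t_*,0)>0$. At that point $D_-a=0$ and V=1, so $\partial_ta=\partial_\sigma a=\kappa_*/2$. With $b(t,\sigma)=-a(t,-\sigma)$, Taylor expansion gives

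$$T'(t,0)\simeq\frac2{\kappa_*(t_*-t)},\qquad \lambda_\pm=\frac{\kappa_*}2\big[\pm(t_*-t)-\sigma\big]+O\big(\sigma^2+(t_*-t)^2\big).$$

For t close to $t_*$, we have $w=(\lambda_+-\lambda_-)/2>0$ on $0\le\sigma\le2(t_*-t)$, so the field is regular there. At $\sigma=2(t_*-t)$ both $\lambda_+$ and $\lambda_-$ are negative. This completes the proof of Theorem 2.

## V. Stress tensor and D-brane arrays

The energy in an element of the surface is dσ. Its pressure along the kink, integrated over y, is $-\tilde N^2d\sigma$, and its yy stress is $(\omega^2-w^2)\,d\sigma$.

By Theorem 1(ii), the contribution of the core therefore converges, as a measure in y, to

$$T_{00}=2\sigma_*\,\delta(y),\qquad T_{ij}=-2\sigma_*\,\delta_{ij}\,\delta(y),\qquad T_{0y}=T_{yy}=0 .$$

This is the stress tensor of a BPS D-brane at rest, with no residual excitation. By Theorem 1(i), every bounded portion of the remaining energy takes the form of dust, in the mean over unit time intervals.

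The result is local. By Sec. III A, the entire future of any bounded σ interval depends only on a bounded part of the initial data. Suppose that a smooth configuration agrees with kink data, up to translation and sign, on a sufficiently long interval. Then it produces the same D-brane there. In particular, a sufficiently widely spaced array of such kinks and antikinks produces one BPS brane or antibrane at each zero.

The network estimate of [4] assigned the BPS tension to each wall. For planar walls in flat space this value now follows from the dynamics.

## VI. Summary

We have determined the late-time state of the DBI tachyon for planar odd kink data of arbitrary amplitude. The open string light-cones (i) collapse outside a core whose energy is exactly ∫V dT, and (ii) stay open along the core, which converges to the BPS kink. For data released from rest, (iii) the slope diverges at a finite time, with a regular causal past. The limit t→∞ considered in [4] thus exists only after continuation as a surface in (t,y,T) space, and there its light-cone picture holds.

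The results have the following limits.

- The closed string metric is flat, and we assume planar and reflection symmetry. The kinematical formulas of [4] allow a curved metric.
- The collapse is proved to be exponential only beyond $\sigma_2$. Nearer the core it holds in mean square, and we obtain no rate.
- Theorem 2 does not exclude earlier caustics outside Ω.
- All statements concern the DBI action, in which overlapping sheets do not interact. Higher-derivative corrections may matter near cusps and vertical points.

## References

[1] A. Sen, *Rolling tachyon*, hep-th/0203211; *Tachyon matter*, hep-th/0203265.

[2] M. R. Garousi, hep-th/0003122; E. A. Bergshoeff, M. de Roo, T. C. de Wit, E. Eyras and S. Panda, hep-th/0003221; J. Klusoň, hep-th/0004106; A. Sen, hep-th/0204143.

[3] A. Sen, *Dirac-Born-Infeld action on the tachyon kink and vortex*, hep-th/0303057.

[4] S. Mukohyama, *Inhomogeneous tachyon decay, light-cone structure and D-brane network problem in tachyon cosmology*, hep-th/0208094.

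[5] G. Felder, L. Kofman and A. Starobinsky, *Caustics in tachyon matter and other Born-Infeld scalars*, hep-th/0208019.

[6] G. Gibbons, K. Hashimoto and P. Yi, *Tachyon condensates, Carrollian contraction of Lorentz group, and fundamental strings*, hep-th/0209034.

[7] N. Barnaby, *Caustic formation in tachyon effective field theories*, hep-th/0406120.

[8] M. Hindmarsh and H. Li, *Inhomogeneous tachyon condensation*, arXiv:0903.2019.

[9] J. M. Cline and H. Firouzjahi, *Real-time D-brane condensation*, hep-th/0301101.

[10] A. Sen, *Time evolution in open string theory*, hep-th/0207105.

[11] M. Hindmarsh and H. Li, *Perturbations and moduli space dynamics of tachyon kinks*, arXiv:0711.0678.

[12] D. Erkal, D. Kutasov and O. Lunin, *Brane-antibrane dynamics from the tachyon DBI action*, arXiv:0901.4368.

[13] D. Kutasov, *A geometric interpretation of the open string tachyon*, hep-th/0408073.

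[14] T. W. B. Kibble and N. Turok, Phys. Lett. B **116**, 141 (1982).

[15] M. Kowalczyk, Y. Martel and C. Muñoz, J. Amer. Math. Soc. **30**, 769 (2017).

[16] A. Majda, *Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables* (Springer, 1984), Ch. 2.
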